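\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathcal{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\tr}{\operatorname{tr}}

\title{Optimal Stability for the Energy--Independence Number Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kumar and Pragada proved that the energy and the independence number of an
$n$-vertex graph satisfy $\E(G)\ge2(n-\alpha(G))$, and Mojallal found the
graphs attaining equality. We prove the optimal stability version of his
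theorem. If $\E(G)=2(n-\alpha(G))+2h$, then $G$ can be turned into an equality
graph by adding or deleting
\[
   O\Bigl(\min\bigl\{n^{5/3}h^{1/3},\ n^{3/2}(1+h)^{1/2}\bigr\}\Bigr)
\]
edges. This bound is best possible, up to a constant factor, in the whole
nontrivial range of $h$. For large $n$ we also determine exactly the least
positive value of $h$, which is $(4+o(1))/n^2$, and the unique graph
attaining it.
\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple. The order, independence number
and vertex-cover number of a graph $G$ are written $n$, $\alpha(G)$ and
$\tau(G)=n-\alpha(G)$. A vertex $v$ has neighborhood $N(v)$, closed
neighborhood $N[v]$ and degree $d(v)$. The \emph{energy} $\E(G)$, defined by
Gutman \cite{Gutman}, is the sum of the absolute values of the eigenvalues of
the adjacency matrix $A(G)$.

In the 1980s Fajtlowicz conjectured that
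\begin{equation}\label{eq:KP}
   \E(G)\ge2\tau(G)
\end{equation}
for every graph $G$; see \cite{AH}. Partial results are due, among others, to
Wang and Ma \cite{WangMa}, to Samanta \cite{Samanta}, and to Abiad, Coutinho,
Juliano and Reijnders \cite{ACJR}. Kumar and Pragada \cite{KP} proved
\eqref{eq:KP} in 2026, and Mojallal \cite{Moj} then settled the case of
equality.

To state his result, let $H_r(a,b)$ consist of two disjoint complete
$r$-partite graphs, with parts $X_1,\ldots,X_r$ of size $a$ and
$Y_1,\ldots,Y_r$ of size $b$, together with all edges between $X_i$ and $Y_i$
for each $i$. Note that $H_2(a,b)\cong K_{a+b,a+b}$. Call a graph an
\emph{equality graph} if each of its components is a single vertex, a complete
multipartite graph with equal parts, or some $H_r(a,b)$ with $r\ge3$.
Mojallal's theorem says that these are exactly the graphs with
$\E(G)=2\tau(G)$. Samanta, Deepshikha and Das \cite{SDD} have since extended
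both the inequality and the characterization to signed graphs.

These characterizations concern exact equality. Here we describe the graphs
for which \eqref{eq:KP} is nearly tight. Stability theorems are known for other
spectral parameters, for instance the least eigenvalue (see \cite{Yip} and its
references), but we know of none for \eqref{eq:KP}.

\begin{definition}
The \emph{excess} of $G$ is $h(G):=\frac12\E(G)-\tau(G)$. We write $D(G)$ for
the least number of edge additions and deletions that turn $G$ into an equality
graph on the same vertex set. For $\delta\ge0$, put
\[
   \Phi(n,\delta):=\min\bigl\{n^{5/3}\delta^{1/3},\
   n^{3/2}(1+\delta)^{1/2}\bigr\}.
\]
\end{definition}

\begin{definition}
For $2\le r\le s$ and $1\le k\le r$, the graph $F(r,s,k)$ consists of disjoint
cliques $K_r$ and $K_s$ joined by a matching with $k$ edges. For $k\ge2$, let
$T_k:=F(k,k+1,k)$, which is $K_2\square K_{k+1}$ with one vertex deleted. Let
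$\theta_k$ be the positive root of
\begin{equation}\label{eq:theta}
   \theta^3+(2k+1)\theta^2+(k^2+k-1)\theta=1.
\end{equation}
\end{definition}

In the next two theorems, $n_0:=5\cdot10^6$ and $m:=\lfloor(n-1)/2\rfloor$.

\begin{theorem}[Optimal stability]\label{thm:main}
There are absolute constants $C,c>0$ such that the following hold.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Every graph $G$ of order $n$ satisfies $D(G)\le C\,\Phi(n,h(G))$.
\item If $n\ge n_0$ and $\theta_m\le\delta\le n$, then some graph $G$ of order
$n$ has $h(G)\le\delta$ and $D(G)\ge c\,\Phi(n,\delta)$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Exact gap]\label{thm:gap}
If $G$ has order $n\ge n_0$ and is not an equality graph, then
\[
   \E(G)\ge2\bigl(n-\alpha(G)\bigr)+2\theta_m .
\]
This bound is attained only by $T_m$ when $n$ is odd, and only by
$T_m\cup K_1$ when $n$ is even.
\end{theorem}

\begin{remark}
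The case $h(G)=0$ of Theorem~\ref{thm:main}(1) is the difficult direction of
Mojallal's theorem, and our proof does not assume it. Together, the two theorems
give the order of magnitude of the largest $D(G)$ among graphs of order
$n\ge n_0$ and excess at most $\delta$, for every $\delta$:
\[
   \max D(G)\ \asymp\
   \begin{cases}
     0, & 0\le\delta<\theta_m=(4+o(1))n^{-2},\\
     n^{5/3}\delta^{1/3}, & \theta_m\le\delta\le n^{-1/2},\\
     n^{3/2}, & n^{-1/2}\le\delta\le1,\\
     n^{3/2}\delta^{1/2}, & 1\le\delta\le n,\\
     n^2, & \delta\ge n.
   \end{cases}
\]
We have not optimized $n_0$, and we do not determine the exact gap for smaller
orders. Corollary~\ref{cor:alln} gives a gap of order $n^{-2}$ for all $n$.
\end{remark}

The proof starts from the neighborhood-deletion argument of \cite{KP}, with all
error terms retained. From \cite{Moj} we take the idea of classifying edges by
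the Gram vectors of the two spectral parts of $A(G)$, and of grouping vertices
into cells and classes. The remaining steps of \cite{Moj} rely on exact
identities, and we replace them by two new arguments. An exchange inequality
for independent sets shows that the large cells of a class have almost the same
size. The fact that $A(G)$ commutes with its positive part, combined with a
charging argument, shows that the edges between classes are close to forming
perfect matchings of cells.

Section~2 contains the preliminaries. Section~3 treats the local structure and
Section~4 the global structure. Section~5 constructs a nearby equality graph.
Section~6 studies the graphs $F(r,s,k)$ and their blow-ups. The main theorems
are proved in Section~7, and Section~8 gives two consequences.

\section{Preliminaries and the slack identity}

This section expresses the excess as a sum of nonnegative local terms. Write
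$A=A(G)=P-Q$, where $P,Q\succeq0$ are the positive and negative spectral parts.
Thus $PQ=0$, $AP=PA$ and $\tr P=\E(G)/2$. Choose vectors with
$P_{uv}=\langle p_u,p_v\rangle$ and $Q_{uv}=\langle q_u,q_v\rangle$, and put
\[
   x_v:=P_{vv}=Q_{vv},\qquad h:=h(G).
\]
Vertices with the same neighborhood are \emph{twins}. The set $[v]$ of twins of
$v$, including $v$, is its \emph{cell}, and $a_v:=|[v]|$. Cells are independent
sets. Since $\ker A=\ker P\cap\ker Q$, twins have the same $p$-vector and the
same $q$-vector.

The triangle inequality for the trace norm (compare \cite{ACJR}) and
\eqref{eq:KP} show that, for every graph $H$,
\begin{equation}\label{eq:sdp}
   A(H)=P'-Q',\quad P',Q'\succeq0
   \quad\Longrightarrow\quad
   \tr P'\ge\tfrac12\E(H)\ge\tau(H).
\end{equation}
This applies in particular to principal submatrices of $P$ and $Q$. Since
$\tau(G-S)\ge\tau(G)-|S|$, we obtain
\begin{equation}\label{eq:delete}
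   0\le h(G-S)\le h-\sum_{v\in S}(x_v-1)\qquad(S\subseteq V(G)).
\end{equation}
Taking $S=[v]$ gives
\begin{equation}\label{eq:xupper}
   x_v\le1+h/a_v .
\end{equation}

Call $G$ \emph{reduced} if it has no isolated vertex and $x_v\le2$ for all $v$.
\emph{From here to the end of Section~5, $G$ is reduced.} In particular
$x_v>0$ for all $v$.

Let $G_v:=G-N[v]$. For $z\in V(G_v)$, set $\lambda=P_{zv}/x_v=Q_{zv}/x_v$ and
\[
   p_z^v:=p_z-\lambda p_v,\qquad q_z^v:=q_z-\lambda q_v,\qquad
   x_z^v:=\|p_z^v\|^2=\|q_z^v\|^2=x_z-\frac{P_{zv}^2}{x_v}.
\]
The Gram matrices of $(p_z^v)_z$ and $(q_z^v)_z$ differ by $A(G_v)$. Define
\[
   \rho_v:=\sum_{z\in V(G_v)}x_z^v-\tau(G_v),\qquad
   \sigma_v:=\alpha(G)-1-\alpha(G_v).
\]
Then $\rho_v\ge0$ by \eqref{eq:sdp}, and $\sigma_v$ is a nonnegative integer.
For an edge $uv$, define
\[
   f_{uv}:=(x_u+x_v)\Bigl(1+\frac{P_{uv}(1-P_{uv})}{x_ux_v}\Bigr)-2 .
\]
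The next lemma is the computation of \cite[Lemma~2.2]{KP}, written as an
identity.

\begin{lemma}[Slack identity]\label{lem:slack}
We have
\begin{equation}\label{eq:slack}
   nh=\sum_{v\in V(G)}(\rho_v+\sigma_v)+\sum_{uv\in E(G)}f_{uv}.
\end{equation}
\end{lemma}

\begin{proof}
The equation $(PQ)_{vv}=0$ reads
$x_v^2+\sum_{z\in V(G_v)}P_{zv}^2=\sum_{u\in N(v)}P_{uv}(1-P_{uv})$. Hence
\[
   \sum_{z\in V(G_v)}x_z^v
   =\tr P-\sum_{u\in N(v)}\Bigl(x_u+\frac{P_{uv}(1-P_{uv})}{x_v}\Bigr).
\]
Also $\tau(G_v)=\tau(G)-d(v)+\sigma_v$. Therefore
\[
   h=\rho_v+\sigma_v+
   \sum_{u\in N(v)}\Bigl(x_u+\frac{P_{uv}(1-P_{uv})}{x_v}-1\Bigr),
\]
and summing over $v$ gives \eqref{eq:slack}.
\end{proof}

\begin{lemma}[Edge estimates]\label{lem:edge}
Every edge $uv$ satisfies $f_{uv}\ge0$ and
\begin{gather}
   (x_u-x_v)^2\le16f_{uv},\qquad
   \|p_u-p_v\|^2\,\|q_u+q_v\|^2\le12f_{uv},\label{eq:product}\\
   \|p_u-p_v\|^2+\|q_u+q_v\|^2=2(x_u+x_v-1).\label{eq:sum}
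\end{gather}
\end{lemma}

\begin{proof}
Put $g=\sqrt{x_ux_v}\le2$ and
\[
   \Delta=x_u+x_v-2g,\qquad \xi=g-P_{uv},\qquad \zeta=g+Q_{uv}=g+P_{uv}-1.
\]
These three numbers are nonnegative. We have $\xi+\zeta=2g-1$ and
$\xi\zeta=g^2-g+P_{uv}(1-P_{uv})$, so
\[
   f_{uv}=\frac\Delta g+\frac{x_u+x_v}{g^2}\,\xi\zeta
   \ge\frac{\Delta+2\xi\zeta}{2}.
\]
Next, $\|p_u-p_v\|^2=\Delta+2\xi$ and $\|q_u+q_v\|^2=\Delta+2\zeta$, which gives
\eqref{eq:sum}. Since $\Delta+4g\le8$, the product of these two quantities is
$\Delta(\Delta+4g-2)+4\xi\zeta\le6\Delta+4\xi\zeta$. Also
$(x_u-x_v)^2=\Delta(\Delta+4g)\le8\Delta$. This proves \eqref{eq:product}.
\end{proof}

\section{Approximate rigidity}

We now show that small terms in \eqref{eq:slack} force exact local structure.

\subsection{Separation and exchange of cells}

\begin{lemma}[Separation]\label{lem:sep}
If $z$ and $v$ are not twins, then $\|q_z-q_v\|^2\ge1/8$. If they are also
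nonadjacent, then $\|p_z-p_v\|^2\ge1/8$ and $x_z^v\ge1/32$.
\end{lemma}

\begin{proof}
All Gram vectors have norm at most $\sqrt2$. So, for every vertex $w$ and real
$\lambda$,
\begin{equation}\label{eq:rows}
   |A_{zw}-\lambda A_{vw}|
   \le\sqrt2\bigl(\|p_z-\lambda p_v\|+\|q_z-\lambda q_v\|\bigr).
\end{equation}
For $\lambda=1$ the left side equals $1$ for some $w$. As
$\|q_z-q_v\|^2=\|p_z-p_v\|^2+2A_{zv}$, the first two bounds follow.

Now take $\lambda=P_{zv}/x_v$. If $N(z)\not\subseteq N(v)$, the left side of
\eqref{eq:rows} takes the value $1$. Otherwise
$\emptyset\ne N(z)\subsetneq N(v)$, and it takes both values $|\lambda|$ and
$|1-\lambda|$. In either case $1/2\le2\sqrt{2x_z^v}$.
\end{proof}

\begin{lemma}[Exchange inequality]\label{lem:exchange}
Let $uv$ be an edge, and suppose that $N(u)\setminus N(v)\subseteq[v]\cup T\cup S$,
where $T$ is a cell or is empty. Then
\[
   a_u-a_v\le\sigma_v+32\rho_v+|S| .
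\]
\end{lemma}

\begin{proof}
If $T=[v]$ or $T\subseteq N(v)$, replace $T$ by the empty set. Thus
$T\subseteq V(G_v)\setminus[v]$. Let $k=\alpha(G_v)-\alpha(G_v-T)$, and choose
$T_0\subseteq T$ of size $k$. An independent set of $G_v-T_0$ either avoids $T$
or stays independent when $T_0$ is added. Hence
$\alpha(G_v-T_0)\le\alpha(G_v)-k$, that is, $\tau(G_v-T_0)\ge\tau(G_v)$.
Applying \eqref{eq:sdp} to $G_v-T_0$ and then Lemma~\ref{lem:sep}, we get
\[
   \rho_v\ge\sum_{z\in T_0}x_z^v\ge k/32 .
\]
Let $I$ be a maximum independent set of $G_v-T$. It has
$\alpha(G)-1-\sigma_v-k$ vertices, of which at most $a_v-1$ lie in $[v]$ and
none lies in $[u]$. The set $\bigl(I\setminus([v]\cup S)\bigr)\cup[u]$ is
independent in $G$. Therefore
$\alpha(G)\ge\alpha(G)-\sigma_v-k-a_v-|S|+a_u$.
\end{proof}

\subsection{The edge types}

Put $\eta:=10^{-6}$. An edge $uv$ is \emph{good} if $f_{uv}\le\eta$, and
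\emph{bad} otherwise. Let $\beta_v$ be the number of bad edges at $v$. Types
(P) and (Q) below are approximate forms of the two edge types in \cite{Moj}.

\begin{lemma}[Three edge types]\label{lem:types}
Say that a good edge $uv$ has type \textup{(O)} if every good edge meeting
$[u]\cup[v]$ joins $[u]$ to $[v]$. Every other good edge $uv$ has
$x_u,x_v\ge1/2$ and is of exactly one of the following types:
\begin{enumerate}
\item[\textup{(P)}] $\|p_u-p_v\|\le\sqrt{1200f_{uv}}<1/25$ and
$\|q_u+q_v\|\ge1/10$;
\item[\textup{(Q)}] $\|q_u+q_v\|\le\sqrt{1200f_{uv}}<1/25$ and
$\|p_u-p_v\|\ge1/10$.
\end{enumerate}
\end{lemma}

\begin{proof}
By symmetry, assume that $uw$ is good for some $w\notin[v]$. By
\eqref{eq:product}, the value of $x$ changes by at most $0.004$ along a good
edge. Lemma~\ref{lem:sep} and \eqref{eq:sum} give
\begin{align*}
   \tfrac18\le\|q_v-q_w\|^2
   &\le2\|q_u+q_v\|^2+2\|q_u+q_w\|^2\\
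   &\le4(x_u+x_v-1)+4(x_u+x_w-1)\le8(x_u+x_v-1)+0.032 .
\end{align*}
Thus $x_u+x_v\ge1.01$, and so $x_u,x_v\ge1/2$. One of the two terms on the left
of \eqref{eq:sum} is at least $1/100$. By \eqref{eq:product}, the other is at
most $1200f_{uv}$.
\end{proof}

The type of an edge depends only on the cells of its ends. Edges of type (O) or
(Q) are called \emph{links}. Define
\[
   B(v):=[v]\cup\{u:uv\text{ has type (P)}\},\qquad
   M(v):=\{u:uv\text{ is a link}\}.
\]

\begin{lemma}[Local structure]\label{lem:local}
For every vertex $u$:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $M(u)$ is a cell or is empty;
\item any two cells in $B(u)$ are completely joined, and every good edge inside
$B(u)$ has type \textup{(P)};
\item if $v\in B(u)$, then each vertex of $B(u)\setminus B(v)$ is joined to $v$
by a bad edge;
\item if $v\in B(u)$, then $a_u-a_v\le\sigma_v+32\rho_v+\beta_u$.
\end{enumerate}
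\end{lemma}

\begin{proof}
Part (i) is clear if $u$ lies on an edge of type (O). Otherwise the $q$-vectors
of any two vertices of $M(u)$ are within $2/25$ of each other, and
Lemma~\ref{lem:sep} applies.

If $v,w\in B(u)$ are not twins, then $\|p_v-p_w\|<2/25$. So $vw$ is an edge by
Lemma~\ref{lem:sep}, and it is not of type (Q). It is not of type (O), since $v$
or $w$ lies on an edge of type (P). This proves (ii), and (iii) follows from
(ii).

For (iv), we may assume $v\notin[u]$. By (ii), $B(u)\subseteq N(v)\cup[v]$.
Apply Lemma~\ref{lem:exchange} with $T=M(u)$ and with $S$ the set of vertices
joined to $u$ by bad edges.
\end{proof}

\section{Clusters, cores and links}

Let $\kappa>0$ be a sufficiently small absolute constant. In this section and
the next, $L$ is a real number such that
\begin{equation}\label{eq:L}
   0<L\le n,\qquad \ell:=\frac{nh}{L}\le\kappa L .
\end{equation}
The constants implicit in $O(\cdot)$ and $\Omega(\cdot)$ are absolute and do not
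depend on $\kappa$. We aim to describe $G$ up to $O(Ln)$ edges.

\subsection{Clusters and their cores}

Call $v$ \emph{large} if $a_v\ge L/2$. Twins contribute equally to
\eqref{eq:slack}, whose left side is $\ell L$. So every large vertex $v$
satisfies
\begin{equation}\label{eq:large}
   \rho_v+\sigma_v\le2\ell,\qquad \beta_v\le2\ell/\eta<L/2,\qquad
   x_v\le1+2\kappa ,
\end{equation}
where the last bound uses \eqref{eq:xupper} and $h/L=\ell/n\le\kappa$. The bound
on $\beta_v$ shows that no bad edge joins two large vertices.

We group the vertices by a pivoting procedure of the kind used in correlation
clustering \cite{ACN}.

\begin{definition}
Go through the vertices with $\beta_v\le L$ in nonincreasing order of $a_v$. On
reaching a vertex $v$ that is still unassigned, form a \emph{cluster} with
\emph{center} $v$ from all unassigned vertices of $B(v)$. The cluster is
\emph{major} if $a_v\ge L$, and \emph{minor} otherwise. The \emph{core} $X$ of a
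major cluster is its set of large vertices. We write $r_X$ for the number of
cells in $X$, and $a_X\ge L$ for the size of the cell of the center.
\end{definition}

Clusters and cores are unions of cells. By \eqref{eq:large}, every cell of size
at least $L$ lies in a core. There are at most $\ell L/\eta$ bad edges, so only
$O(\ell)$ vertices remain unassigned.

\begin{lemma}[Structure of a core]\label{lem:core}
Let $X$ be the core of a major cluster $\C$. Then $|\C\setminus X|=O(\ell)$, and
any two cells of $X$ are joined by edges of type \textup{(P)}. Each $v\in X$
satisfies $0\le a_X-a_v=O(\ell)$, and $N(v)$ consists of $X\setminus[v]$, $M(v)$
and $O(\ell)$ further vertices.
\end{lemma}

\begin{proof}
Let $u$ be the center of $\C$. An earlier center $u'$ is large, and
$u\notin B(u')$. If $B(u)$ met $B(u')$, then $uu'$ would be a bad edge by
Lemma~\ref{lem:local}(iii), which is impossible. Hence $\C=B(u)$. A cell of size
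greater than $a_u$ is assigned before $u$ is reached, so $a_v\le a_X$ on $\C$.

Lemma~\ref{lem:local}(iv) gives $a_X-a_v\le\sigma_v+32\rho_v+O(\ell)$ for
$v\in\C$. For $v\in X$, the right side is $O(\ell)$ by \eqref{eq:large}. For
$v\in\C\setminus X$, we obtain $\sigma_v+32\rho_v\ge L/4$, so \eqref{eq:slack}
allows only $O(\ell)$ such vertices.

Edges inside $X$ are good, so the assertion about type (P) follows from
Lemma~\ref{lem:local}(ii). Finally, a neighbor of $v\in X$ outside $X\cup M(v)$
lies in $\C\setminus X$, or is joined to $v$ by a bad edge, or lies in
$B(v)\setminus B(u)$. The last set has at most $\beta_u$ elements by
Lemma~\ref{lem:local}(iii).
\end{proof}

\subsection{Links between cores}

The \emph{target} of a vertex $v$ of a core, and of its cell, is the core
containing $M(v)$. If $M(v)$ is empty or lies in no core, the target is a formal
symbol $\bot$, and we set $a_\bot=r_\bot=0$. Let $k_{XY}$ be the number of cells
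of $X$ with target $Y$. By Lemma~\ref{lem:local}(i), $k_{XY}=k_{YX}$ for any two
cores $X,Y$.

\begin{lemma}[Different targets]\label{lem:targets}
Let $u,v$ be vertices of a core $X$ with different targets $Y,Z$, respectively.
If $a_Y\ge a_Z$ and $r_Y\le8r_X$, then
\[
   f_{uv}=\Omega\Bigl(\frac{L\,a_Y}{n\,r_Xa_X}\Bigr).
\]
\end{lemma}

\begin{proof}
The hypotheses imply that $Y$ is a core and that $uv$ has type (P). Choose
$w\in M(u)$. The $(u,w)$ and $(v,w)$ entries of $AP=PA$ give
\[
   \sum_{z\in N(u)}P_{zw}-\sum_{z\in N(v)}P_{zw}
   =\sum_{z\in N(w)}\langle p_u-p_v,p_z\rangle .
\]
By Lemma~\ref{lem:core}, the left side equals
\[
   a_vP_{vw}-a_uP_{uw}+a_Yx_w-\sum_{z\in M(v)}P_{zw}+O(\ell),
\]
and $a_vP_{vw}-a_uP_{uw}=O(\ell+a_X\|p_u-p_v\|)$. Therefore
\begin{equation}\label{eq:commute}
   a_Yx_w-\sum_{z\in M(v)}P_{zw}
   =O\bigl(\ell+(d(w)+a_X)\|p_u-p_v\|\bigr).
\end{equation}
Since $uv$ has type (P), all links at $u$ and $v$ have type (Q). In particular,
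$x_w\ge1/2$.

We claim that the sum in \eqref{eq:commute} is at most $a_Y/8$. We may assume
that $M(v)$ is a cell. It is disjoint from $Y$ and from $M(w)=[u]$. If it is
joined to $w$, then $|M(v)|=O(\ell)$ by Lemma~\ref{lem:core}, and the claim
follows. Otherwise, for $z\in M(v)$,
\[
   P_{zw}=Q_{zw}
   =Q_{uv}+\langle q_z+q_v,q_w\rangle-\langle q_v,q_w+q_u\rangle
   \le2\kappa+\frac{2\sqrt2}{25}\le\frac18 ,
\]
because $Q_{uv}=P_{uv}-1\le2\kappa$ by \eqref{eq:large}. Moreover,
$|M(v)|\le\max\{a_Z,L\}\le a_Y$. This proves the claim.

Since $\ell\le\kappa a_Y$, equation \eqref{eq:commute} and
Lemma~\ref{lem:types} now give $a_Y^2=O\bigl((d(w)+a_X)^2f_{uv}\bigr)$. We have
both
\[
   d(w)+a_X\le2n
   \qquad\text{and}\qquad
   d(w)+a_X=O(r_Ya_Y+a_X)=O(r_Xa_Xa_Y/L).
\]
Using each of these bounds once completes the proof.
\end{proof}

The next lemma shows that, on average, the cells of a core agree on a target.
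The charging argument in its proof deals with the pairs excluded by the
condition $r_Y\le8r_X$.

\begin{lemma}[Preferred targets]\label{lem:preferred}
One can choose a target $X^*$ for each core $X$ so that the numbers
\[
   \gamma_X:=\sum_{Y\ne X^*}k_{XY}\,a_X\max\{a_Y,a_{X^*}\}
\]
satisfy $\sum_X\gamma_X=O(n\ell)$. Here $Y$ ranges over the cores and $\bot$.
\end{lemma}

\begin{proof}
Put $e_{XY}=k_{XY}a_Xa_Y$ and $\mu_{XY}=k_{XY}/r_X$, so that $\sum_Y\mu_{XY}=1$.
For an unordered pair of distinct targets, define
\[
   \psi_X(Y,Z):=\frac{k_{XY}k_{XZ}}{r_X}\,a_X\max\{a_Y,a_Z\}
   =\max\{e_{XY}\mu_{XZ},\ e_{XZ}\mu_{XY}\},
\]
and let $\Psi_X$ be the sum of $\psi_X$ over all such pairs. If $X^*$ is chosen
at random with distribution $(\mu_{XY})_Y$, then $\gamma_X$ has mean $2\Psi_X$.
So it suffices to prove $\sum_X\Psi_X=O(n\ell)$.

For cores $X,Y$ with $r_Y>8r_X$, say that $Y$ is \emph{above} $X$ and that $X$
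is \emph{below} $Y$. Call a pair \emph{tame} for $X$ if it can be written
$\{Y,Z\}$ with $a_Y\ge a_Z$ and $Y$ not above $X$. Let $g_X$ be the sum of
$\psi_X$ over the tame pairs. At least $k_{XY}k_{XZ}a_X^2/4$ edges inside $X$
have ends with targets $Y$ and $Z$. For a tame pair, Lemma~\ref{lem:targets}
shows that the sum of $f$ over these edges is $\Omega(L\psi_X(Y,Z)/n)$. Hence
\eqref{eq:slack} gives
\begin{equation}\label{eq:tame}
   \sum_Xg_X=O(n\ell).
\end{equation}
Put
\[
   E_X^+:=\sum_{Y\text{ above }X}e_{XY},\qquad
   E_X^-:=\sum_{Y\text{ below }X}e_{XY}.
\]
A pair that is not tame contributes $e_{XY}\mu_{XZ}$ with $Y$ above $X$. Thus
$\Psi_X\le g_X+E_X^+$. We claim that
\begin{equation}\label{eq:charge}
   E_X^-\le16g_X+\tfrac12E_X^+ .
\end{equation}

Every $Y$ below $X$ has $\mu_{XY}\le r_Y/r_X<1/8$. Let $\nu$ be the sum of
$\mu_{XY}$ over these $Y$. If $\nu\ge1/4$, we use only pairs of cores below $X$,
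all of which are tame, and get
\[
   \tfrac18E_X^-\le\sum_{Y\text{ below }X}\
   \sum_{\substack{Z\text{ below }X\\ Z\ne Y}}e_{XY}\mu_{XZ}\le2g_X .
\]
If $\nu<1/4$, then
\[
   \tfrac78E_X^-\le\sum_{Y\text{ below }X}\ \sum_{Z\ne Y}\psi_X(Y,Z)
   \le2g_X+\sum_{Y\text{ below }X}\ \sum_{Z\text{ above }X}e_{XZ}\mu_{XY}
   \le2g_X+\tfrac14E_X^+ .
\]
Both cases give \eqref{eq:charge}.

Since $e_{XY}=e_{YX}$, we have $\sum_XE_X^+=\sum_XE_X^-$. Summing
\eqref{eq:charge} therefore yields $\sum_XE_X^+\le32\sum_Xg_X$. So
$\sum_X\Psi_X\le33\sum_Xg_X$, and \eqref{eq:tame} finishes the proof.
\end{proof}

\section{Identification of a nearby equality graph}

\begin{proposition}\label{prop:edit}
Let $G$ be reduced and let $L$ satisfy \eqref{eq:L}. If
\[
   \textup{(a)}\ \ L\ge\sqrt n
   \qquad\text{or}\qquad
   \textup{(b)}\ \ n\ell\le\kappa L^2,
\]
then $D(G)=O(Ln)$.
\end{proposition}

\begin{proof}
We edit $G$ in three steps. Cells and edge types always refer to the original
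graph.

\emph{Step 1: separating the clusters.} Delete the following edges.
\begin{itemize}
\item The $O(\ell n)$ edges at unassigned vertices, and the $O(\ell L)$ bad
edges between clusters.
\item The edges of type (P) between clusters. If such an edge goes from a
cluster $\C$ with center $v$ to a later cluster, then its later end is joined to
$v$ by a bad edge, by Lemma~\ref{lem:local}(iii). So $\C$ accounts for at most
$\beta_v|\C|\le L|\C|$ of these edges.
\item The links that do not join two cores. Each has an end in a cell of size
less than $L$. Counting from the other end and using
Lemma~\ref{lem:local}(i), we find at most $Ln$ of them.
\end{itemize}
A minor cluster $\C$ induces a complete multipartite graph with parts of size
less than $L$. Make it a clique by adding at most $L|\C|$ edges. In each major
cluster $\C$, isolate the vertices outside the core by deleting $O(\ell|\C|)$
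edges. After these $O(Ln)$ changes, the graph consists of cliques, isolated
vertices, and the cores with the links between them.

\emph{Step 2: pairing the cores.} Call two cores $X,Y$ \emph{partners} if
$X^*=Y$, $Y^*=X$ and $r_X+r_Y<3k_{XY}$. Delete all links between cores that are
not partners. If $Y\ne X^*$, the number of links between $X$ and $Y$ is at most
the $Y$-term of $\gamma_X$. If $X^*=Y$ and $Y^*=X$, then
\begin{equation}\label{eq:mismatch}
   (r_X+r_Y-2k_{XY})\,a_Xa_Y\le\gamma_X+\gamma_Y ,
\end{equation}
and for nonpartners the left side bounds the number of links. By
Lemma~\ref{lem:preferred}, this step deletes $O(n\ell)$ edges.

In case (b), we have $\sum_X\gamma_X=O(\kappa L^2)<L^2$, whereas a nonzero
$\gamma_X$ is at least $L^2$. So in that case all partners satisfy
$r_X=r_Y=k_{XY}$.

\emph{Step 3: balancing.} Let $X,Y$ be partners with $a_X\ge a_Y$, and put
$r=r_X$, $s=r_Y$, $k=k_{XY}$. We turn $X\cup Y$ into an equality graph with
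\begin{equation}\label{eq:cost}
   O\bigl(\gamma_X+\gamma_Y+L(|X|+|Y|)\bigr)
\end{equation}
changes. If $k=1$, then $r=s=1$ and $X\cup Y$ induces a complete bipartite
graph. Lemma~\ref{lem:exchange} with $T=\emptyset$, together with
Lemma~\ref{lem:core} and \eqref{eq:large}, gives $|X|-|Y|=O(\ell)$. It suffices
to isolate the surplus vertices of $X$.

Suppose that $k\ge2$, so that $r\ge2$ and $s<2r$. Number the cells
$X_1,\ldots,X_r$ and $Y_1,\ldots,Y_s$ so that $X_i$ is linked to $Y_i$ for
$i\le k$. Put $Y_i=\emptyset$ for $i>s$, and let
\[
   a'=\lfloor|X|/r\rfloor,\qquad b'=\lfloor|Y|/r\rfloor .
\]
Choose disjoint sets $Y_1',\ldots,Y_r'\subseteq Y$ of size $b'$ such that each
$Y_i'$ contains or is contained in $Y_i$. Choose $X_1',\ldots,X_r'\subseteq X$
of size $a'$ in the same way. The new graph on $X\cup Y$ is $H_r(a',b')$ on
these parts, with all other vertices \emph{discarded}, that is, made isolated.
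This is an equality graph, also when $b'=0$.

Fewer than $2r$ vertices are discarded, and $r\le2n/L$. In case (a) their number
is therefore $O(L)$. In case (b) we have $r=s$, so $a'$ and $b'$ are at least the
smallest cell sizes in $X$ and $Y$. Then only $O(r\ell)=O(n\ell/L)=O(L)$
vertices are discarded. In both cases, discarding costs $O(L(|X|+|Y|))$.

Call a vertex \emph{moved} if it lies in some $X_i'\setminus X_i$ or
$Y_i'\setminus Y_i$. Since $a'\le a_X$ and $b'\le sa_Y/r$,
Lemma~\ref{lem:core} shows that at most $|r-s|a_Y+O(r\ell)$ vertices are moved.
The adjacency of two retained vertices can change only if their old parts have
the same index or their new parts have the same index. All parts have size at
most $2a_X$, so each moved vertex causes $O(a_X)$ changes. A changed pair of
retained, unmoved vertices lies in $X_i\times Y_i$ for some $k<i\le r$. Hence the
number of changes among retained vertices is
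\[
   O\bigl((r+s-2k)a_Xa_Y+r\ell a_X\bigr).
\]
Now \eqref{eq:mismatch} and $ra_X\le2|X|$ give \eqref{eq:cost}.

A core $X$ with no partner is treated in the same way with $Y$ omitted. With
$O(L|X|)$ changes it becomes a complete $r_X$-partite graph with equal parts,
together with isolated vertices. Summing over all cores and using
Lemma~\ref{lem:preferred}, we obtain $D(G)=O(Ln)$.
\end{proof}

When the excess is very small there are no bad edges, and the structure of $G$
can be found exactly.

\begin{proposition}\label{prop:small}
Let $G$ be a connected graph of order $n$ with $0<h(G)\le\eta/n$. Then $G$ has
an induced subgraph $F\cong F(r,s,k)$ with $2k<r+s$ and $h(F)\le h(G)$.
Moreover, either $F=G$ or $r+s\le n-2$.
\end{proposition}

\begin{proof}
By \eqref{eq:xupper}, these hypotheses already imply that $G$ is reduced. By
\eqref{eq:slack}, every edge is good, and $\sigma_v=0$ and $\rho_v\le\eta$ for
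all $v$. By Lemma~\ref{lem:local}, the sets $B(v)$ partition $V(G)$ into
\emph{classes}. Each class induces a complete multipartite graph whose parts are
cells of equal size, and the edges between classes are the links.

If some edge had type (O), then $G$ would be complete bipartite, with equal
parts by Lemma~\ref{lem:exchange}. This contradicts $h(G)>0$.

Suppose next that a class is a single cell $[u]$. Then $N(u)=M(u)$ is a cell
$[w]$. Since $uw$ is not of type (O), there is an edge $wv$ of type (P). The
vertex $u$ is isolated in $G_v$ and is not a twin of $v$. Applying
\eqref{eq:sdp} to $G_v-u$ gives $\rho_v\ge x_u^v\ge1/32$, a contradiction. So
every class has at least two cells.

We now use the cell incidence graph of \cite{Moj}. Its left vertices are the
classes, its right vertices are the linked pairs of cells and the unlinked
cells, and its edges are the cells. Left degrees are at least two and right
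degrees are at most two. By Hall's theorem, we can choose one cell from each
class so that no two chosen cells are linked. Their union is independent. A
class with cells of size $a$ splits into $a$ cliques, each meeting every cell of
the class once. Thus $V(G)$ is partitioned into exactly $\alpha(G)$ cliques, each
of order at least two.

If the links matched the cells of any two adjacent classes perfectly, then $G$,
being connected, would be a complete multipartite graph with equal parts or some
$H_r(a,b)$ with $r\ge2$. These graphs have excess zero \cite[Section~7]{Moj}.
Hence two cliques of the partition induce a graph $F\cong F(r,s,k)$ with
$2k<r+s$. Let $K$ range over the other cliques. By \eqref{eq:sdp},
\[
   \tr P\ge\tfrac12\E(F)+\sum_K(|K|-1),
   \qquad\text{while}\qquad
   \tau(G)=\tau(F)+\sum_K(|K|-1).
\]
So $h(G)\ge h(F)$. The last assertion holds because every $|K|\ge2$.
\end{proof}

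\section{Spectra of the near-extremal families}

We now estimate the excess of the graphs $F(r,s,k)$, and the distance from their
blow-ups to the equality graphs. Note that $\tau(F(r,s,k))=r+s-2$.

\begin{lemma}[Two exact values]\label{lem:values}
For $k\ge2$,
\[
   h(T_k)=\theta_k\le\frac1{k^2+k-1},\qquad
   h\bigl(F(2k,2k,k)\bigr)=\sqrt{4k^2+1}-2k\le\frac1{4k}.
\]
The sequence $\theta_k$ is strictly decreasing.
\end{lemma}

\begin{proof}
Partition $T_k$ into the smaller clique, the matched vertices of the larger
clique, and the remaining vertex. The vectors summing to zero on each part give
the eigenvalues $0$ and $-2$, each $k-1$ times. The quotient matrix and its
characteristic polynomial are
\[
   \begin{pmatrix}k-1&1&0\\1&k-1&1\\0&k&0\end{pmatrix},\qquad
   \chi(\lambda)=\lambda\bigl((\lambda-k+1)^2-1\bigr)-k(\lambda-k+1).
\]
Since $\chi(-1)=1$, $\chi(0)>0$ and $\chi(k-1)<0$, there are two positive roots
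and one root $-1-\theta$ with $\theta>0$. The equation $\chi(-1-\theta)=0$ is
\eqref{eq:theta}. Hence $\E(T_k)/2=2k-1+\theta_k$. The upper bound and the
monotonicity can be read off from \eqref{eq:theta}.

For $F(2k,2k,k)$, separate the vectors that are symmetric and antisymmetric
under the exchange of the two cliques. The spectrum consists of eigenvalues in
$\{0,-1,-2\}$ and those of the two matrices
\[
   \begin{pmatrix}k-1\pm1&k\\k&k-1\end{pmatrix}.
\]
The positive eigenvalues are $k-1\pm\frac12+\sqrt{k^2+1/4}$, and the formula
follows.
\end{proof}

\begin{lemma}[A general lower bound]\label{lem:Flower}
We have
\[
   h\bigl(F(r,s,k)\bigr)\ge\frac{k(r+s-2k)}{rs(s+2)} .
\]
\end{lemma}

\begin{proof}
Let $A,P,Q,h$ refer to $F(r,s,k)$. Let $\Pi$ be the orthogonal projection onto
the span of the indicator vectors of the two cliques. As $\tr(A\Pi)=r+s-2$,
\[
   h=\tr P-\tr(A\Pi)
   =\|(I-\Pi)P^{1/2}\|_{\mathrm F}^2+\|Q^{1/2}\Pi\|_{\mathrm F}^2,
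\]
where $\|\cdot\|_{\mathrm F}$ is the Frobenius norm. The maximum degree is $s$,
so $\|P\|\le s$ in operator norm. The two cliques and the matching each have
least eigenvalue $-1$, so $\|Q\|\le2$. By the Cauchy--Schwarz inequality,
\[
   \|(I-\Pi)A\Pi\|_{\mathrm F}
   \le\sqrt s\,\|(I-\Pi)P^{1/2}\|_{\mathrm F}+\sqrt2\,\|Q^{1/2}\Pi\|_{\mathrm F}
   \le\sqrt{(s+2)h}.
\]
On the other hand, applying $(I-\Pi)A$ to the two normalized indicator vectors
gives
\[
   \|(I-\Pi)A\Pi\|_{\mathrm F}^2
   =\frac kr\Bigl(1-\frac ks\Bigr)+\frac ks\Bigl(1-\frac kr\Bigr)
   =\frac{k(r+s-2k)}{rs}.\qedhere
\]
\end{proof}

Let $F^{(a)}$ be the blow-up of $F$ in which each vertex is replaced by $a$
twins. Blowing up multiplies both $\E$ and $\tau$ by $a$, so
$h(F^{(a)})=a\,h(F)$.

\begin{lemma}[Distance from the equality graphs]\label{lem:far}
Let $G$ be obtained by adding any number of isolated vertices to
\begin{enumerate}[label=\textup{(\roman*)}]
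\item $F(2k,2k,k)^{(a)}$, where $k\ge2$, or
\item $T_k^{(a)}$, where $k\ge20a$.
\end{enumerate}
Then $D(G)\ge ka^2/100$.
\end{lemma}

\begin{proof}
Suppose that an equality graph $H$ differs from $G$ in fewer than $ka^2/100$
pairs. Call a vertex \emph{clean} if it lies in at most $a/4$ of these pairs.
Fewer than $0.08ka$ vertices are not clean.

In case (i), let $E_0$ be the set of edges between the matched and unmatched
halves of one blown-up clique. In case (ii), let $E_0$ be the blown-up matching.
In both cases $E_0$ is a regular bipartite graph with $ka$ vertices on each side
and at least $ka^2$ edges. The degrees in $G$ of the two ends of each such edge
differ by $a$. At most $9\%$ of these edges are deleted or have an end that is
not clean. So some $uw\in E_0\cap E(H)$ has clean ends, and we may name them so
that $d_G(w)=d_G(u)+a$. Then
\[
   a/2\le d_H(w)-d_H(u)\le3a/2 .
\]
Thus $u$ and $w$ lie on opposite sides of a component $H_s(a',b')$ of $H$ with
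$s\ge3$, say with $w$ in a part of size $b'$. They have no common neighbor in
$H$, and $d_H(w)-d_H(u)=(s-2)(b'-a')$.

In case (i), $u$ and $w$ have at least $2a$ common neighbors in $G$. At most
$a/2$ of these are lost in $H$, a contradiction.

In case (ii), we get $b'>a'$ and $s\le2+3a/2\le4a$. Since
$sb'\ge d_H(w)\ge ka$, it follows that $b'\ge k/4\ge5a$. Let $Y$ be the blow-up
of $K_{k+1}$, which contains $w$. At most $a+a/4$ of the $b'$ twins of $w$ in $H$
lie in $Y$, so at least $3a$ lie outside $Y$. Each of the latter has at most $a$
neighbors in $Y$ in the graph $G$, but at least $ka-a/4$ in the graph $H$. This
requires at least $3(k-2)a^2$ changes, again a contradiction.
\end{proof}

\section{Proof of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) Put $h=h(G)$. We may assume that $h\le n$, since otherwise
$\Phi(n,h)\ge n^2$. As long as the current graph has a vertex with $x_v>2$,
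delete one such vertex and recompute the spectral parts. By \eqref{eq:delete},
each deletion lowers the excess by more than $1$, so there are at most $h$
deletions. Then remove the isolated vertices. We obtain a reduced graph $G'$,
possibly empty, of order $n'\le n$, with
\[
   h(G')\le h,\qquad D(G)\le D(G')+hn\le D(G')+\Phi(n,h).
\]

Let $L$ be either $\sqrt{n(1+h)/\kappa}$ or any number greater than
$(n^2h/\kappa)^{1/3}$. If $L>n'$, then trivially $D(G')\le Ln$. Otherwise $G'$
and $L$ satisfy \eqref{eq:L}, together with condition (a) of
Proposition~\ref{prop:edit} for the first choice and condition (b) for the
second. So $D(G')=O(Ln)$ in all cases. Taking the infimum over these $L$ gives
$D(G')=O(\Phi(n,h))$.

(2) We use Lemmas~\ref{lem:values} and~\ref{lem:far}, adding isolated vertices
to reach order $n$.

If $1\le\delta\le n$, take $F(2k,2k,k)^{(a)}$ with
$k=\lceil\sqrt{n/\delta}\,\rceil+1$ and $a=\lfloor n/(4k)\rfloor$. Then
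$2\le k\le3\sqrt{n/\delta}$ and $a\ge n/(8k)$. Hence
\[
   h(G)\le\frac n{16k^2}\le\delta,\qquad
   D(G)=\Omega(n^2/k)=\Omega\bigl(n^{3/2}(1+\delta)^{1/2}\bigr).
\]

If $\theta_m\le\delta<1$, put $\delta'=\min\{\delta,n^{-1/2}\}$ and take
$T_k^{(a)}$ with
\[
   a=\Bigl\lceil\frac{(n^2\delta')^{1/3}}{10}\Bigr\rceil,\qquad
   k=\Bigl\lfloor\frac{n/a-1}2\Bigr\rfloor .
\]
Since $a\le\sqrt n/10+1$, we have $k\ge n/(3a)\ge20a$. If $a=1$, then
$h(G)=\theta_m\le\delta$. If $a\ge2$, then $a\le(n^2\delta')^{1/3}/5$, and so
$h(G)\le a/k^2\le9a^3/n^2\le\delta$. Finally,
\[
   D(G)=\Omega(na)=\Omega\bigl(n^{5/3}(\delta')^{1/3}\bigr)
   =\Omega\bigl(\Phi(n,\delta)\bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
By Lemma~\ref{lem:values}, the graphs named in the theorem have excess
$\theta_m$. Conversely, suppose that $G$ is not an equality graph and that
$h(G)\le\theta_m$. By Theorem~\ref{thm:main}(1) and Lemma~\ref{lem:values},
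\[
   0<h(G)\le\theta_m\le\frac4{n^2-2n-4}<\frac5{n^2}\le\frac\eta n .
\]
The excess is additive over components, so some component $G'$ has
$0<h(G')\le h(G)$. Proposition~\ref{prop:small} gives an induced subgraph
$F\cong F(r,s,k)$ of $G'$ with $h(F)\le h(G')$. Its order $t=r+s$ satisfies
$4\le t\le n$ and $t>2k$.

Suppose that $t\ge2k+2$. Then $k(t-2k)-(t-2)=(k-1)(t-2k-2)\ge0$. By the AM--GM
inequality, $rs(s+2)\le r(s+1)^2\le4(t+1)^3/27$. The function $(t-2)/(t+1)^3$
decreases for $t\ge4$, so Lemma~\ref{lem:Flower} gives
\[
   h(F)\ge\frac{27(t-2)}{4(t+1)^3}\ge\frac{27(n-2)}{4(n+1)^3}>\frac5{n^2},
\]
a contradiction.

Hence $t=2k+1$. As $k\le r\le s$, this means that $F\cong T_k$, with $k\le m$.
Now $\theta_m\le\theta_k\le h(G)\le\theta_m$, so $h(G)=\theta_m$ and $k=m$. Thus
$t\ge n-1$, and the last assertion of Proposition~\ref{prop:small} gives $G'=F$.
At most one vertex of $G$ lies outside this component, and it is isolated.
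\end{proof}

\section{Further consequences}

\begin{corollary}\label{cor:remainder}
There is an absolute constant $c'>0$ such that every graph of order $n$
satisfies
\[
   \E(G)\ge2\bigl(n-\alpha(G)\bigr)
   +\max\Bigl\{\frac{c'D(G)^3}{n^5},\ \frac{c'D(G)^2}{n^3}-2\Bigr\}.
\]
In particular, if $\varepsilon\ge1/n$ and
$\E(G)\le2(n-\alpha(G))+\varepsilon n$, then $D(G)=O(\sqrt\varepsilon\,n^2)$.
\end{corollary}

\begin{proof}
Solve the two inequalities in Theorem~\ref{thm:main}(1) for $h(G)$.
\end{proof}

\begin{corollary}\label{cor:alln}
For every $n$, a graph of order $n$ that is not an equality graph has excess at
least $10^{-6}n^{-2}$.
\end{corollary}

\begin{proof}
Passing to a component, we may assume that $G$ is connected and $h(G)>0$. If
$h(G)>\eta/n$, we are done. Otherwise take $F\cong F(r,s,k)$ from
Proposition~\ref{prop:small}. If $r+s-2k=1$, then $k=r$. If $r+s-2k\ge2$, then
$k(r+s-2k)\ge r+s-2$, as in the proof of Theorem~\ref{thm:gap}. In both cases
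$k(r+s-2k)\ge r$, so Lemma~\ref{lem:Flower} gives
$h(G)\ge1/(s(s+2))\ge n^{-2}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACJR}
A. Abiad, G. Coutinho, E. Juliano and L. Reijnders,
A graph energy conjecture through the lenses of semidefinite programming,
arXiv:2509.05814, 2025.

\bibitem{ACN}
N. Ailon, M. Charikar and A. Newman,
Aggregating inconsistent information: ranking and clustering,
\emph{J. ACM} 55 (2008), Article 23.

\bibitem{AH}
M. Aouchiche and P. Hansen,
A survey of automated conjectures in spectral graph theory,
\emph{Linear Algebra Appl.} 432 (2010), 2293--2322.

\bibitem{Gutman}
I. Gutman, The energy of a graph,
\emph{Ber. Math.-Statist. Sekt. Forsch. Graz} 103 (1978), 1--22.

\bibitem{KP}
H. Kumar and S. Pragada, Energy and independence number,
arXiv:2607.19817, 2026.

\bibitem{Moj}
S. A. Mojallal,
Extremal graphs for the energy--independence number inequality,
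arXiv:2608.04367, 2026.

\bibitem{Samanta}
A. Samanta, Improved bound of graph energy in terms of vertex cover number,
arXiv:2507.00798, 2025.

\bibitem{SDD}
A. Samanta, Deepshikha and K. C. Das,
Energy of signed graphs and the vertex cover number,
arXiv:2610.24146, 2026.

\bibitem{WangMa}
L. Wang and X. Ma, Bounds of graph energy in terms of vertex cover number,
\emph{Linear Algebra Appl.} 517 (2017), 207--216.

\bibitem{Yip}
F. Yip, Lower bounds for the magnitude of the minimum eigenvalue of graphs with
applications to MaxCut and Chowla's cosine problem, arXiv:2610.01657, 2026.

\end{thebibliography}

\end{document}
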